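\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}_2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
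\newcommand{\hel}{\mathsf{h}}
\newcommand{\ff}{\mathsf{f}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{The sharp convergence rate of the entropic JKO scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The entropic JKO scheme is the variant of the JKO scheme in which the transport cost is replaced by the Schr\"odinger cost. With time step $\tau$ and regularization $\alpha\tau$, it is expected to approximate the Wasserstein gradient flow of $\F+\frac\alpha2H$, where $\F$ is the energy and $H$ the entropy. For energies that are semiconvex along generalized geodesics, Baradat and Cherf obtained an error of order $\sqrt\alpha+\sqrt\tau$ with respect to the flow of $\F$. The case of fixed $\alpha$ was left open, for lack of an entropic version of the discrete Evolution Variational Inequality (E.V.I.).

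We prove such an inequality under the same assumptions, with a remainder governed by the dissipation of entropy. As a consequence, the scheme converges to the flow of $\F+\frac\alpha2H$ for every $\alpha>0$. The error is $O(\sqrt\tau+\alpha^{1/4}\tau^{\frac14-\frac1{2p}})$ if this flow has bounded moments of order $p$, and $O(\sqrt\tau+(\alpha\tau|\ln\tau|)^{1/4})$ if it has Gaussian tails. We show that these rates are optimal in the class, the logarithm included. We also show that the minimizers need not be unique, and that convexity alone does not ensure convergence to the expected limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Definition of JKO and Entropic JKO}
Let $\PP(\R^d)$ be the space of probability measures with finite second moment, endowed with the Wasserstein distance $W_2$, and let $\F:\PP(\R^d)\to\R\cup\{+\infty\}$. The model to keep in mind is
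\begin{equation}\label{eq:model}
\F(\rho)=\int V\diff\rho+\frac12\int W*\rho\diff\rho+\int f(\rho(x))\diff x .
\end{equation}
Jordan, Kinderlehrer and Otto \cite{JKO} approximate the gradient flow of $\F$ by minimizing $\frac1{2\tau}W_2^2(\mu,\cdot)+\F$ repeatedly, $\mu$ being the previous iterate. Peyr\'e \cite{Peyre} proposed to use the Schr\"odinger cost $\Sch^\eps$ (see Subsection~\ref{sub:sch}) in place of $\frac12W_2^2$, so that each step can be computed by iterations of Sinkhorn type \cite{Cuturi}. Given $\alpha,\tau>0$ and $\mu_0$, the resulting scheme is
\begin{equation}\label{EntJKO}\tag{Ent JKO}
\mu_{k+1}\in\argmin_{\rho\in\PP(\R^d)}\Big\{\frac{\Sch^{\eps}(\mu_k,\rho)}{\tau}+\F(\rho)\Big\},\qquad \eps:=\alpha\tau .
\end{equation}

Carlier, Duval, Peyr\'e and Schmitzer \cite{CDPS} proved convergence to the flow of $\F$ when $\eps|\ln\eps|=O(\tau^2)$. Baradat, Hraivoronska and Santambrogio \cite{BHS} then treated the regime where $\alpha$ is of order one, which is related to the large deviation expansion of \cite{ADPZ}. For energies of the form \eqref{eq:model} on the torus, they showed by compactness that the limit points of the scheme solve
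\begin{equation}\label{eq:pde}
\partial_t\rho-\Div\Big(\rho\nabla\frac{\delta\F}{\delta\rho}(\rho)\Big)=\frac\alpha2\Delta\rho .
\end{equation}
This equation is the gradient flow of
\[
\G:=\F+\frac\alpha2H,\qquad H(\rho)=\int\rho\ln\rho .
\]
Hence a diffusion can be produced either by putting an entropy in the energy of the classical scheme, or by keeping $\alpha>0$ in \eqref{EntJKO}. The second option is the cheaper one. It is pointed out in \cite{BHS} that a comparison of the two requires their convergence rates.

For the classical scheme, the rate is given by the theory of Ambrosio, Gigli and Savar\'e \cite{AGS}. If the energy is semiconvex along generalized geodesics, each step satisfies a discrete E.V.I., and the error is $O(\sqrt\tau)$ for data of finite energy. Baradat and Cherf \cite{BC} used this inequality to compare the two schemes, and found that \eqref{EntJKO} stays within $C(\sqrt\alpha+\sqrt\tau)$ of the flow of $\F$. In their estimate the additional diffusion is counted as an error, so nothing is obtained as $\tau\to0$ with $\alpha$ fixed. They identify the obstacle as the absence of a discrete E.V.I.\ for \eqref{EntJKO}, and for the same reason they leave open the uniqueness of the minimizers.

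This article answers these questions in the framework of \cite{BC}. An entropic E.V.I.\ does hold, with a remainder that cannot be removed. The scheme converges to the flow of $\G$, and its worst-case order is $1/4$ for light-tailed solutions, half that of the classical scheme.

\subsection{Main Results}
We denote by $\sigma_t$ the centered Gaussian density of covariance $t\,\Id$. Our assumptions are those of \cite[Hypothesis~1.1]{BC}. The signs imposed on $\lambda$ and $K$ cause no loss of generality.

\begin{hypothesis}\label{hyp}
There exist $\lambda\le0$ and $K\ge0$ such that:
\begin{enumerate}
\item $\F$ is lower semicontinuous along narrowly converging sequences with bounded second moments;
\item $\F$ is $\lambda$-convex along generalized geodesics (Definition~\ref{def:cvx});
\item $\F(\rho*\sigma_t)\le\F(\rho)+Kt/2$ for all $\rho\in\PP(\R^d)$ and $t>0$.
\end{enumerate}
\end{hypothesis}

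If $\F(\mu_0)$ and $H(\mu_0)$ are finite, points (1) and (2) give a unique gradient flow $\rho^\alpha$ of $\G$ starting from $\mu_0$, see Subsection~\ref{sub:cvx}. We measure the tails of $\rho\in\PP(\R^d)$ by
\[
\Theta_R(\rho):=\Big(\int_{|x|>R}|x|^2\diff\rho\Big)^{1/2}.
\]
In the whole text, $C_d$ is a constant depending only on the dimension, whose value may change from line to line.

\begin{theorem}[Entropic discrete E.V.I.]\label{thm:evi}
Let $\F$ satisfy Hypothesis~\ref{hyp}, let $\alpha,\tau>0$ with $|\lambda|\tau<1$, and let $\mu\in\PP(\R^d)$ be such that $\F(\mu)$ and $H(\mu)$ are finite. Let $\nu$ be any minimizer in \eqref{EntJKO} starting from $\mu$. Then
\[
D:=H(\mu)-H(\nu)+K\tau\ge0,
\]
and for all $\rho\in\PP(\R^d)$ and $R>0$,
\begin{multline}\label{eq:evi}
\frac{1+\lambda\tau}2W_2^2(\nu,\rho)-\frac12W_2^2(\mu,\rho)\le\tau\big(\G(\rho)-\G(\nu)\big)\\
+C_d\Big[R\sqrt\eps\,D+\big(\sqrt\eps+\Theta_R(\rho)\big)\sqrt{\eps D}+\frac{\eps\,\Theta_R(\rho)}R\Big].
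\end{multline}
\end{theorem}

The quantity $D$ telescopes along the scheme, and summing \eqref{eq:evi} gives our main bound.

\begin{theorem}[Convergence estimate]\label{thm:main}
Let $\F$ satisfy Hypothesis~\ref{hyp}, let $\F(\mu_0)$ and $H(\mu_0)$ be finite, and let $\alpha,\tau>0$ with $|\lambda|\tau\le1/8$. Let $(\mu_k)$ be any sequence satisfying \eqref{EntJKO}. For $n\ge1$ and $R>0$, set $t=n\tau$ and
\[
\mathcal E:=\G(\mu_0)-\G(\mu_n)+\frac{K\alpha t}2,\qquad
\mathcal D:=H(\mu_0)-H(\mu_n)+Kt,\qquad
\Theta_R:=\sup_{s\le t}\Theta_R(\rho^\alpha(s)).
\]
Then
\[
W_2^2(\mu_n,\rho^\alpha(t))\le e^{8|\lambda|t}\Big(3\tau\mathcal E+C_d\Big[R\sqrt{\alpha\tau}\,\mathcal D+\big(\sqrt{\alpha\tau}+\Theta_R\big)\sqrt{\alpha t\mathcal D}+\frac{\alpha t\,\Theta_R}R\Big]\Big).
\]
\end{theorem}

In the next statement, $c_\F\ge0$ is such that $\F(\rho)\ge-c_\F(1+\int|x|^2\diff\rho)$ for all $\rho$. Such a constant exists by \eqref{eq:coercive}.

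\begin{corollary}\label{cor:rate}
Let $\F$ and $\mu_0$ be as in Theorem~\ref{thm:main}, and let $T,\alpha_0>0$. There exist $C,\tau_0>0$, depending only on $d$, $\lambda$, $K$, $c_\F$, $T$, $\alpha_0$ and on upper bounds for $\F(\mu_0)$, $H(\mu_0)$ and $\int|x|^2\diff\mu_0$, such that for $\alpha\le\alpha_0$ and $\tau\le\tau_0$ the error $\mathrm{err}:=\max_{n\tau\le T}W_2(\mu_n,\rho^\alpha(n\tau))$ satisfies
\begin{equation}\label{eq:rate}
\mathrm{err}^2\le C\tau+C\sqrt\alpha\,\inf_{R\ge1}\Big\{R\sqrt\tau+\sup_{t\le T}\Theta_R(\rho^\alpha(t))\Big\}.
\end{equation}
In particular, $\mathrm{err}\to0$ as $\tau\to0$ with $\alpha$ fixed. Moreover, with $C'$ depending also on $L$, $p$ and $\beta$:
\begin{itemize}
\item if $\int|x|^p\diff\rho^\alpha(t)\le L$ on $[0,T]$ for some $p>2$, then $\mathrm{err}\le C'\big(\sqrt\tau+\alpha^{1/4}\tau^{\frac14-\frac1{2p}}\big)$;
\item if $\int e^{\beta|x|^2}\diff\rho^\alpha(t)\le L$ on $[0,T]$ for some $\beta>0$, then $\mathrm{err}\le C'\big(\sqrt\tau+(\alpha\tau|\ln\tau|)^{1/4}\big)$;
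\item if $\rho^\alpha(t)$ is supported in $\{|x|\le L\}$ on $[0,T]$, then $\mathrm{err}\le C'\big(\sqrt\tau+(\alpha\tau)^{1/4}\big)$.
\end{itemize}
\end{corollary}

None of these three rates can be improved.

\begin{theorem}[Optimality]\label{thm:sharp}
There is a universal constant $C_0$ with the following property. Let $d=1$, $n\ge1$, $\tau=1/n$, $\tau\le\alpha\le1$ and $1\le\ell\le\sqrt{\alpha/\tau}$. There exist $\F$ satisfying Hypothesis~\ref{hyp} with $\lambda=0$, $K\le C_0$ and $\inf\F\ge-C_0$, and $\mu_0$ with $\F(\mu_0)=0$ and $|H(\mu_0)|\le C_0$, such that:
\begin{itemize}
\item $\mu_0$ is supported in $[-3,3]$, and for $t\in[0,1]$ the measure $\rho^\alpha(t)$ is supported in $[-C_0,C_0\ell]$ and gives mass at most $C_0\tau$ to $[0,+\infty)$;
\item the sequence \eqref{EntJKO} is unique, and $W_2^2(\mu_n,\rho^\alpha(1))\ge\ell\sqrt{\alpha\tau}/C_0$.
\end{itemize}
\end{theorem}

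\begin{remark}
Fix $\alpha\in(0,1]$ and let $\tau$ be small. The choices $\ell=\tau^{-1/p}$, $\ell=C_0^{-1}|\ln\tau|^{1/2}$ and $\ell=1$ satisfy the three tail conditions of Corollary~\ref{cor:rate}, with $L$ independent of $\alpha$ and $\tau$ and with $\beta=1$. They attain the three rates, including the power of $\alpha$. The choice $\ell=\sqrt{\alpha/\tau}$ gives an error of order $\sqrt\alpha$, however small $\tau$ is. So some information on the tails is necessary for a rate that is uniform over the class. Finally, \eqref{eq:evi} is false without its remainder, since the proof of Theorem~\ref{thm:main} would then bound $W_2^2(\mu_n,\rho^\alpha(1))$ by $3\tau\mathcal E=O(\tau)$ in these examples.
\end{remark}

Two other features of the classical theory are lost.

\begin{theorem}\label{thm:counter}
Let $d=1$.
\begin{enumerate}
\item[(a)] For all $\alpha,\tau>0$, there exist $\F$ satisfying Hypothesis~\ref{hyp} with $\lambda=0$, and $\mu_0$ with finite entropy and energy, such that the first step of \eqref{EntJKO} has at least two minimizers.
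\item[(b)] Let $\alpha=1$ and $\mu_0=\sigma_1$. There is a real-valued $\F$ satisfying points (1) and (2) of Hypothesis~\ref{hyp} with $\lambda=0$ such that, for every $\tau>0$, the iterates are $\mu_k=\sigma_{1+k\tau}$ as long as $k\tau\le1$, whereas $\rho^1(t)\ne\sigma_{1+t}$ for all $t>0$.
\end{enumerate}
\end{theorem}

\subsection{Comments on the hypothesis}
\begin{itemize}
\item By \cite[Subsection~2.8]{BC}, Hypothesis~\ref{hyp} holds for \eqref{eq:model} when $V$ and $W$ are nonnegative with Lipschitz gradients, $W$ is even, and $f$ is for instance $s\ln s$ or $s^m/(m-1)$ with $m>1$. Our proofs use neither the form \eqref{eq:model} nor any smoothness of $\F$ or $\rho^\alpha$. On the other hand, \cite{BHS} does not assume geodesic convexity, and its result is not contained in ours.
\item Theorem~\ref{thm:counter}(b) shows that point (3) cannot be dropped, even for mere convergence.
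\item The tail conditions concern the limiting curve only, not the scheme. Suppose that $\rho^\alpha$ solves $\partial_t\rho+\Div(\rho b)=\Delta(a\rho)$ with $|b|\le C(1+|x|)$ and $0\le a\le C$. In the examples above, this is so for $f(s)=s\ln s$, and for $f(s)=s^m/(m-1)$ when the solution is bounded. The usual test functions $(1+|x|^2)^{p/2}$ and $\exp(\beta e^{-C't}(1+|x|^2))$ then show that moments and Gaussian tails are inherited from $\mu_0$.
\item Theorem~\ref{thm:sharp} is a worst-case statement. Its functionals depend on $\tau$, although all the constants entering Corollary~\ref{cor:rate} stay bounded, and they are not of the form \eqref{eq:model}. We do not claim that $1/4$ is the true order for smooth energies of that form.
\end{itemize}

\subsection{Structure of the Article}
Section~\ref{sec:prelim} collects the known facts that we use. Theorems~\ref{thm:evi} and~\ref{thm:main} are proved in Section~\ref{sec:main}, and Corollary~\ref{cor:rate} in Section~\ref{sec:cor}. Section~\ref{sec:opt} contains the examples behind Theorems~\ref{thm:sharp} and~\ref{thm:counter}. Two technical lemmas are proved in the appendices.

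\section{Notations and preliminaries}\label{sec:prelim}
Absolutely continuous measures are identified with their densities. For a random vector we write $\|X\|_2=(\E|X|^2)^{1/2}$, and for a matrix $\|B\|$ is the operator norm.

\subsection{The Wasserstein distance}
The distance $W_2(\mu,\rho)$ is the minimum of $\|X-Z\|_2$ over the couplings $X\sim\mu$, $Z\sim\rho$. If $\mu$ is absolutely continuous, Brenier's theorem states that the optimal coupling is unique, and characterized by $Z=\nabla\phi(X)$ with $\phi$ convex and lower semicontinuous. Let $A$ be the Alexandrov Hessian of $\phi$. If $H(\mu)$ and $H(\rho)$ are finite, the Monge--Amp\`ere equation $\mu=\rho(\nabla\phi)\det A$, which holds $\mu$-a.e.\ \cite{McCann}, shows that $\ln\det A\in L^1(\mu)$ and
\begin{equation}\label{eq:MA}
\int\ln\det A\diff\mu=H(\mu)-H(\rho).
\end{equation}
When $d=1$, the map sending $\rho$ to its quantile function $q_\rho$ is an isometry onto the cone of nondecreasing functions of $L^2(0,1)$.

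\subsection{The entropy functional}
We set $H(\rho)=+\infty$ if $\rho$ has no density. We denote by $H(\cdot\|\cdot)$ the relative entropy and by $I(\rho)=4\int|\nabla\sqrt\rho|^2$ the Fisher information. The entropy satisfies $H(\rho)\ge-\frac d2\ln(2\pi)-\frac12\int|x|^2\diff\rho$, as well as points (1) and (2) of Hypothesis~\ref{hyp} with $\lambda=0$. The functional $I$ is convex and narrowly lower semicontinuous. We will use the following classical facts, for which we refer to \cite{AGS,Villani}. For $\rho,\rho'\in\PP(\R^d)$ and $t>0$,
\begin{gather}
H(\rho)-H(\rho*\sigma_t)=\frac12\int_0^tI(\rho*\sigma_s)\diff s,\label{eq:debruijn}\\
H(\rho)+\frac d2\ln(2\pi t)+d\le\frac t2I(\rho),\label{eq:lsi}\\
H(\rho*\sigma_t)\le H(\rho')+\frac{W_2^2(\rho,\rho')}t,\qquad
W_2(\rho*\sigma_t,\rho')\le W_2(\rho,\rho')+\frac t2\sqrt{I(\rho')}.\label{eq:heat}
\end{gather}
Here \eqref{eq:debruijn} is de Bruijn's identity, \eqref{eq:lsi} is the Gaussian logarithmic Sobolev inequality, and \eqref{eq:heat} follows from the E.V.I.\ of the heat flow. If $I(\rho)<+\infty$ and $T$ is the optimal map from $\rho$ to $\rho'$, then
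\begin{equation}\label{eq:hwi}
H(\rho')\ge H(\rho)+\int\langle\nabla\ln\rho,T-\mathrm{id}\rangle\diff\rho\ge H(\rho)-\sqrt{I(\rho)}\,W_2(\rho,\rho').
\end{equation}

The Hellinger distance between finite nonnegative measures is defined by $\hel^2(\eta,\eta')=\int(\sqrt\eta-\sqrt{\eta'})^2$. Its square is jointly convex, does not increase under push-forward, and is at most $H(\eta\|\eta')$ for probability measures.

\subsection{The Schr\"odinger cost}\label{sub:sch}
For $\mu,\nu\in\PP(\R^d)$ with $H(\mu)<+\infty$, let
\[
\Sch^\eps(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}\Big\{\int\frac{|x-y|^2}2\diff\gamma+\eps H(\gamma)+\frac{\eps d}2\ln(2\pi\eps)\Big\},
\]
where $\Pi(\mu,\nu)$ is the set of couplings. Since
\begin{equation}\label{eq:mutual}
H(\gamma)=H(\mu)+H(\nu)+H(\gamma\|\mu\otimes\nu),
\end{equation}
this cost is finite if and only if $H(\nu)$ is. In that case the dynamic formulation \cite{GLR} gives (see \cite[Subsection~2.3]{BC})
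\begin{equation}\label{eq:schW}
\Sch^\eps(\mu,\nu)\ge\frac12W_2^2(\mu,\nu)+\frac\eps2\big(H(\mu)+H(\nu)\big).
\end{equation}
Moreover the optimal plan $\gamma$ is unique, and its density with respect to $\mu\otimes\nu$ is $e^{-|x-y|^2/2\eps}$ times the product of a positive function of $x$ and a positive function of $y$, see \cite[Theorem~4.2]{Nutz}. We write this as
\begin{equation}\label{eq:plan}
\gamma(x,y)=\nu(y)\gamma_y(x),\qquad\gamma_y(x)=m(x)\,e^{(\langle x,y\rangle-\psi(y))/\eps},\qquad\psi(y):=\eps\ln\int e^{\langle x,y\rangle/\eps}m(x)\diff x,
\end{equation}
with $m\ge0$. The function $\psi$ is convex, and finite $\nu$-a.e. Let $\Omega$ be the interior of its domain. The boundary of a convex set is Lebesgue negligible, so $\nu(\Omega)=1$. On $\Omega$ the function $\psi$ is smooth, and $\gamma_y$ has mean $\nabla\psi(y)$ and covariance $\eps D^2\psi(y)$. This matrix is positive definite because $\gamma_y$ has a density. Hence $\nabla\psi$ is a diffeomorphism from $\Omega$ onto its image.

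\subsection{Generalized geodesics convexity}\label{sub:cvx}
\begin{definition}\label{def:cvx}
The functional $\F$ is $\lambda$-convex along generalized geodesics if the following holds. Whenever $\bar X,Y,Z$ are square integrable, $\bar X$ has a density, and the couplings $(\bar X,Y)$ and $(\bar X,Z)$ are optimal, we have for all $s\in[0,1]$
\[
\F\big(\Law((1-s)Y+sZ)\big)\le(1-s)\F(\Law Y)+s\F(\Law Z)-\frac\lambda2s(1-s)\|Y-Z\|_2^2 .
\]
\end{definition}

Only absolutely continuous base points appear, so this condition is implied by the definitions of \cite{AGS} and \cite{BC}. For $d=1$ and $\lambda=0$, it means that $\F$ is a convex function of $q_\rho$.

Let $\mu$ be absolutely continuous with $\F(\mu)<+\infty$. By lower semicontinuity, $\F$ is bounded from below near $\mu$. Convexity along the geodesics issued from $\mu$ then gives $C>0$ such that for all $\rho$,
\begin{equation}\label{eq:coercive}
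\F(\rho)\ge-C\big(1+W_2(\mu,\rho)\big)+\frac\lambda2W_2^2(\mu,\rho).
\end{equation}

If $\F$ satisfies (1) and (2), so does $\G$, which is finite only on absolutely continuous measures. Therefore \cite[Theorem~4.0.4]{AGS} applies. If $\G(\mu_0)<+\infty$, there is a unique continuous curve $\rho^\alpha$ starting from $\mu_0$, locally absolutely continuous for $t>0$, such that for all $\rho$ and a.e.\ $t>0$,
\begin{equation}\label{eq:contEVI}
\frac12\frac{\mathrm d}{\mathrm dt}W_2^2(\rho^\alpha(t),\rho)+\frac\lambda2W_2^2(\rho^\alpha(t),\rho)\le\G(\rho)-\G(\rho^\alpha(t)).
\end{equation}
This curve is what we call the gradient flow of $\G$. The function $t\mapsto\G(\rho^\alpha(t))$ is nonincreasing, and the metric slope of $\G$ at $\rho^\alpha(t)$ is finite for all $t>0$.

\subsection{Existence of minimizers along the scheme}
The content of this subsection is from \cite{BC}. Let $\F$, $\mu$, $\alpha$, $\tau$ be as in Theorem~\ref{thm:evi}. The plan $\mu(x)\sigma_\eps(y-x)$ shows that $\Sch^\eps(\mu,\mu*\sigma_\eps)\le\eps H(\mu)$, so the infimum in \eqref{EntJKO} is less than $+\infty$. By \eqref{eq:schW}, and \eqref{eq:coercive} applied to $\G$, minimizing sequences have bounded second moments. The direct method, applied to the plans, gives a minimizer $\nu$. Comparing $\nu$ with $\mu*\sigma_\eps$, we get
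\begin{equation}\label{eq:competitor}
\Sch^\eps(\mu,\nu)+\tau\F(\nu)\le\eps H(\mu)+\tau\F(\mu)+\frac{K\eps\tau}2 .
\end{equation}
So $\F(\nu)$ and $H(\nu)$ are finite, the scheme can be iterated, and by \eqref{eq:schW},
\begin{equation}\label{eq:energy}
W_2^2(\mu,\nu)\le2\tau\Big(\G(\mu)-\G(\nu)+\frac{K\eps}2\Big).
\end{equation}

\section{Proof of the Main Result}\label{sec:main}

\subsection{Sketch of proof}
Let $(X,Y)$ be distributed according to the optimal plan between $\mu$ and $\nu$, and let $\bar\mu$ be the law of $\bar X=\E[X|Y]$. We first show that $\nu$ satisfies the optimality condition of a \emph{classical} JKO step for $\F+\alpha H$, started from $\bar\mu$. The convexity of $\F$ can therefore be used without any error along generalized geodesics based at $\bar\mu$.

This step contains twice the expected diffusion. But $\bar X$ is obtained from $X$ by removing an almost Gaussian noise of variance $\eps$, and replacing $\bar\mu$ by $\mu$ should give half of it back. To prove this, we have to bound $\E[\phi(X)-\phi(\bar X)]$ from above, where $\phi$ is the Brenier potential from $\bar\mu$ to the test measure. A Taylor expansion would require an upper bound on $D^2\phi$, which is not available. Instead we integrate by parts in the variable $y$. The Hessian of $\phi$ then appears with a favorable sign, except on an event of probability $O(D)$, and the Monge--Amp\`ere equation turns it into a difference of entropies.

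The map $\nabla\psi$ and the covariance formula for its derivative are standard in entropic transport \cite{PNW,CP}. They underlie, for instance, the explicit schemes of \cite{AHMP}. Perturbing a minimizer by the heat flow is the flow interchange method of \cite{MMS}, also used in \cite{BC}, and the integration by parts is in the spirit of Stein's method.

\subsection{Estimates on one step}
Until the end of the proof of Theorem~\ref{thm:evi}, $\mu$ and $\nu$ are as in its statement, $\gamma$ is the plan \eqref{eq:plan}, and $(X,Y)\sim\gamma$. We set
\[
\bar X=\nabla\psi(Y),\qquad U=X-\bar X,\qquad B=D^2\psi(Y),\qquad\bar\mu=\Law\bar X .
\]
Thus $\E[U|Y]=0$, $\E[U\otimes U|Y]=\eps B$, the measure $\bar\mu\in\PP(\R^d)$ is absolutely continuous, and the coupling $(\bar X,Y)$ is optimal. The distance of the noise $U$ from a Gaussian is measured by
\[
h:=\E\,H\big(\gamma_Y\,\|\,\sigma_\eps(\cdot-\bar X)\big)\qquad\text{and}\qquad\Gamma:=\tr B-d-\ln\det B\ge0 .
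\]
Expanding the definitions, we find
\begin{equation}\label{eq:h}
h=H(\gamma)-H(\nu)+\frac d2\ln(2\pi\eps)+\frac12\E\tr B,\qquad
\Sch^\eps(\mu,\nu)=\eps H(\nu)+\eps h+\frac12\|\bar X-Y\|_2^2 .
\end{equation}

\begin{proposition}\label{prop:dissip}
We have
\begin{equation}\label{eq:dissip}
h+\frac\eps2I(\nu)\le D,\qquad\E\,\Gamma\le2h,\qquad H(\bar\mu)=H(\nu)-\E\ln\det B,\qquad h+H(\bar\mu)-H(\mu)\le2D .
\end{equation}
Moreover $\gamma(x,\cdot)\in W^{1,1}(\R^d)$ for a.e.\ $x$, and $\nabla_y\ln\gamma(X,Y)=\zeta+U/\eps$, where $\zeta:=\nabla\ln\nu(Y)$.
\end{proposition}

\begin{proof}
Let $\gamma^x$ be the law of $Y$ given $X=x$, and let $N$ be an independent standard Gaussian vector. We use the law of $(X,Y+\sqrt sN)$ as a competitor. The quadratic cost increases by $ds/2$, and $\F$ by at most $Ks/2$. Hence
\[
\eps\int\big(H(\gamma^x)-H(\gamma^x*\sigma_s)\big)\diff\mu(x)\le\frac s2(d+K\tau).
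\]
By \eqref{eq:debruijn} and Fatou's lemma, $\eps\int I(\gamma^x)\diff\mu(x)\le d+K\tau$. This gives the Sobolev regularity of $\gamma(x,\cdot)$ and, by convexity, $I(\nu)<+\infty$. The formula for $\nabla_y\ln\gamma$ follows by differentiating \eqref{eq:plan} on $\Omega$. As $\E[U|Y]=0$, we obtain
\begin{equation}\label{eq:fisher}
\eps\int I(\gamma^x)\diff\mu(x)=\eps I(\nu)+\E\tr B\le d+K\tau .
\end{equation}
Now we apply \eqref{eq:lsi} with $t=\eps$ to each $\gamma^x$. Since $H(\gamma)=H(\mu)+\int H(\gamma^x)\diff\mu(x)$, the first identity in \eqref{eq:h} yields
\begin{equation}\label{eq:hbound}
h\le H(\mu)-H(\nu)+\frac\eps2I(\nu)+\E\tr B-d .
\end{equation}
Together with \eqref{eq:fisher}, this is the first claim of \eqref{eq:dissip}.

Gaussians minimize $H$ among measures of given covariance, so $H(\gamma_Y)\ge-\frac d2\ln(2\pi e\eps)-\frac12\ln\det B$. This is the inequality $H(\gamma_Y\|\sigma_\eps(\cdot-\bar X))\ge\Gamma/2$, which proves the second claim and the integrability of $\ln\det B$. The third claim is the change of variables formula. Inserting it in \eqref{eq:hbound}, we get $h+H(\bar\mu)-H(\mu)\le\frac\eps2I(\nu)+\E\,\Gamma\le2D$.
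\end{proof}

The next lemma is proved in Appendix~\ref{app:ibp}.

\begin{lemma}\label{lem:ibp}
Let $\Phi:\R^d\times\Omega\to\R^d$ be of class $C^1$, with $\Phi\in L^2(\gamma)$ and $\Div_y\Phi\ge0$. Then
\[
\E\Div_y\Phi(X,Y)=-\E\langle\Phi(X,Y),\zeta+U/\eps\rangle .
\]
\end{lemma}

We can now state the optimality condition.

\begin{proposition}\label{prop:EL}
Let $\F(\rho)<+\infty$, let $\phi$ be a Brenier potential from $\bar\mu$ to $\rho$, and set $Z=\nabla\phi(\bar X)$. Then
\[
\E\langle\bar X-Y-\eps\zeta,Z-Y\rangle\le\tau\Big(\F(\rho)-\F(\nu)-\frac\lambda2\|Z-Y\|_2^2\Big).
\]
\end{proposition}

\begin{proof}
Let $Q=Z-Y$, which is a function of $Y$. For $\beta>0$ and $s\in(0,1)$, let $Y'=Y+sQ+\sqrt{\beta s}\,N$ and $\nu'=\Law Y'$. As $Y'$ depends only on $Y$ and $N$, the mutual information of $(X,Y')$ is at most that of $(X,Y)$. By \eqref{eq:mutual} and the minimality of $\nu$,
\[
\frac12\|X-Y\|_2^2+\eps H(\nu)+\tau\F(\nu)\le\frac12\|X-Y'\|_2^2+\eps H(\nu')+\tau\F(\nu').
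\]
We expand the three terms on the right as $s\to0$. First,
\[
\frac12\|X-Y'\|_2^2=\frac12\|X-Y\|_2^2-s\,\E\langle\bar X-Y,Q\rangle+\frac{d\beta s}2+o(s).
\]
Second, by points (3) and (2) of Hypothesis~\ref{hyp}, the latter with base point $\bar\mu$,
\[
\F(\nu')\le\F(\nu)+s\Big(\F(\rho)-\F(\nu)-\frac\lambda2\|Q\|_2^2+\frac{K\beta}2\Big)+o(s).
\]
Third, let $\xi\in C_c^\infty(\R^d;\R^d)$. The first inequality in \eqref{eq:heat} and a change of variables give
\[
H(\nu')\le H\big((\mathrm{id}+s\xi)_\#\nu\big)+\frac s\beta\|Q-\xi(Y)\|_2^2=H(\nu)+s\,\E\langle\zeta,\xi(Y)\rangle+\frac s\beta\|Q-\xi(Y)\|_2^2+o(s).
\]
We divide by $s$ and let $s\to0$, then $\xi(Y)\to Q$ in $L^2$, and finally $\beta\to0$.
\end{proof}

\subsection{Beginning of the proof of Theorem~\ref{thm:evi}}
We have seen that $D\ge0$. We may assume that $\F(\rho)$ and $H(\rho)$ are finite. Let $\phi$ and $Z$ be as in Proposition~\ref{prop:EL}, let $A$ be the Alexandrov Hessian of $\phi$ at $\bar X$, and write $\Theta=\Theta_R(\rho)$.

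Since $\phi$ may be very large, or infinite, at the point $X$, we truncate it. For a parameter $\delta>0$, set
\[
\kappa(z)=\frac\delta2\big(|z|^2-R^2\big)_+,\qquad\phi_R=(\phi^*+\kappa)^*,
\]
where the star denotes the Legendre transform. The following lemma is proved in Appendix~\ref{app:trunc}.

\begin{lemma}\label{lem:trunc}
The function $\phi_R$ is convex and finite, $\phi_R\le\phi$, and at points of differentiability
\begin{equation}\label{eq:coarse}
|\nabla\phi_R(x)-\nabla\phi_R(x')|\le2R+|x-x'|/\delta .
\end{equation}
Almost surely, $|\nabla\phi_R(\bar X)|\le|Z|$. Almost surely on $\{|Z|\le R\}$, we have $\nabla\phi_R(\bar X)=Z$, and the Alexandrov Hessian of $\phi_R$ at $\bar X$ is $A$.
\end{lemma}

We integrate Young's inequality for the pair $(\phi_R,\phi^*+\kappa)$ against an optimal plan between $\mu$ and $\rho$. Using $\phi^*(Z)=\langle\bar X,Z\rangle-\phi(\bar X)\le\langle\bar X,Z\rangle-\phi_R(\bar X)$, $\E\,\kappa(Z)\le\delta\Theta^2/2$ and $\|X\|_2^2=\|\bar X\|_2^2+\eps\,\E\tr B$, we obtain
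\begin{align*}
\frac12W_2^2(\mu,\rho)&\ge\frac12\|X\|_2^2+\frac12\|Z\|_2^2-\E\,\phi_R(X)-\E\,\phi^*(Z)-\E\,\kappa(Z)\\
&\ge\frac12\|\bar X-Z\|_2^2+\frac\eps2\E\tr B-\E\big[\phi_R(X)-\phi_R(\bar X)\big]-\frac\delta2\Theta^2 .
\end{align*}
Next, Proposition~\ref{prop:EL} and the identity $\E\langle\zeta,Y\rangle=-d$ give
\begin{align*}
\frac12\|\bar X-Z\|_2^2&\ge\frac12\|Y-Z\|_2^2+\E\langle\bar X-Y,Y-Z\rangle\\
&\ge\frac{1+\lambda\tau}2\|Y-Z\|_2^2+\tau\big(\F(\nu)-\F(\rho)\big)-\eps d-\eps\,\E\langle\zeta,Z\rangle .
\end{align*}
As $\|Y-Z\|_2\ge W_2(\nu,\rho)$, we arrive at
\begin{equation}\label{eq:start}
\frac{1+\lambda\tau}2W_2^2(\nu,\rho)-\frac12W_2^2(\mu,\rho)\le\tau\big(\F(\rho)-\F(\nu)\big)+\eps d-\frac\eps2\E\tr B+\frac\delta2\Theta^2+\mathrm{(I)},
\end{equation}
where
\[
\mathrm{(I)}:=\E\big[\phi_R(X)-\phi_R(\bar X)\big]+\eps\,\E\langle\zeta,Z\rangle .
\]

\subsection{Bounding term (I)}
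Set $\theta:=\|B-\Id\|+|\zeta||U|$ and $\bar X_s:=\bar X+sU$. We define a measure $\eta$ of mass at most one by
\[
\int\varphi\diff\eta=\int_0^12(1-s)\,\E\big[(1-\theta)_+\,\varphi(\bar X_s)\big]\diff s,
\]
and we call $r$ the density of the absolutely continuous part of $\eta$ with respect to $\bar\mu$. Our goal in this subsection is the inequality
\begin{equation}\label{eq:I}
\mathrm{(I)}\le-\frac\eps2\,\mathrm{(II)}+C_d\Big(R\sqrt\eps+\frac\eps\delta\Big)D+3\Theta\sqrt{\eps D},\qquad\text{where}\quad\mathrm{(II)}:=\E\big[r(\bar X)\,\one_{|Z|\le R}\tr A\big].
\end{equation}
We first check that $\theta$ is small.

\begin{lemma}\label{lem:theta}
We have $\E\min(\theta,1)^2\le C_dD$ and $\E\big[|\zeta||U|\one_{\theta>1}\big]\le C_dD$.
\end{lemma}

\begin{proof}
Since $b-1-\ln b\ge(\sqrt b-1)^2$, we have $\Gamma\ge\sum_i(\sqrt{b_i}-1)^2$, where the $b_i$ are the eigenvalues of $B$. In particular $\tr B\le2d+2\Gamma$. Let $\mathcal B=\{\|B-\Id\|>1/2\}$, an event determined by $Y$. On $\mathcal B$ we have $\Gamma\ge1/20$, and outside $\mathcal B$ we have $\|B-\Id\|^2\le5\Gamma$. By \eqref{eq:dissip},
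\[
\Prob(\mathcal B)+\E[\one_{\mathcal B}\tr B]+\E\big[\one_{\mathcal B^c}\|B-\Id\|^2\big]\le C_dD,\qquad
\E\big[\one_{\mathcal B^c}|\zeta|^2|U|^2\big]=\eps\,\E\big[\one_{\mathcal B^c}|\zeta|^2\tr B\big]\le3dD .
\]
The first claim follows. Outside $\mathcal B$, the inequality $\theta>1$ forces $|\zeta||U|>1/2$. Hence
\[
\E\big[|\zeta||U|\one_{\theta>1}\big]\le\sqrt{I(\nu)}\sqrt{\eps\,\E[\one_{\mathcal B}\tr B]}+2\,\E\big[\one_{\mathcal B^c}|\zeta|^2|U|^2\big]\le C_dD .\qedhere
\]
\end{proof}

Let $\chi$ be the convolution of $\phi_R$ with a standard mollifier. It is smooth and convex, and it satisfies \eqref{eq:coarse}. Consider
\[
\Phi(x,y)=\int_0^1\nabla\chi\big((1-s)\nabla\psi(y)+sx\big)\diff s,\qquad\bar A=\int_0^1(1-s)\,D^2\chi(\bar X_s)\diff s\ge0 .
\]
At the point $(X,Y)$ we have the three identities
\[
\chi(X)-\chi(\bar X)=\langle\Phi,U\rangle,\qquad\Div_y\Phi=\tr(\bar AB)\ge0,\qquad\Phi=\nabla\chi(\bar X)+\bar AU .
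\]
As $\nabla\chi$ grows at most linearly, Lemma~\ref{lem:ibp} applies and gives
\begin{equation}\label{eq:stein}
\E\big[\chi(X)-\chi(\bar X)\big]+\eps\,\E\langle\zeta,\nabla\chi(\bar X)\rangle=-\eps\,\E\big[\tr(\bar AB)+\langle\zeta,\bar AU\rangle\big].
\end{equation}
Since $\bar A\ge0$, the quantity inside the last expectation is at least $(1-\theta)\tr\bar A$. We use this bound where $\theta\le1$. Where $\theta>1$, we use instead $\tr(\bar AB)\ge0$ and $|\bar AU|=|\Phi-\nabla\chi(\bar X)|\le2R+|U|/\delta$. By Lemma~\ref{lem:theta},
\[
\E\big[|\zeta|\one_{\theta>1}\big]\le\sqrt{I(\nu)\,\Prob(\theta>1)}\le C_dD/\sqrt\eps .
\]
Therefore the right-hand side of \eqref{eq:stein} is at most
\[
-\frac\eps2\int\Delta\chi\diff\eta+C_d\Big(R\sqrt\eps+\frac\eps\delta\Big)D .
\]

Now we let the mollification parameter tend to $0$. The left-hand side of \eqref{eq:stein} converges by dominated convergence. The matrices $D^2\chi$ converge a.e.\ to the Alexandrov Hessian of $\phi_R$, and $\int\Delta\chi\diff\eta\ge\int r\,\Delta\chi\diff\bar\mu$. So Fatou's lemma and Lemma~\ref{lem:trunc} show that $\liminf\int\Delta\chi\diff\eta\ge\mathrm{(II)}$. Finally, $\|Z-\nabla\phi_R(\bar X)\|_2\le2\Theta$ by Lemma~\ref{lem:trunc}, so that
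\[
\eps\,\E\langle\zeta,Z-\nabla\phi_R(\bar X)\rangle\le2\eps\sqrt{I(\nu)}\,\Theta\le3\Theta\sqrt{\eps D}.
\]
This proves \eqref{eq:I}.

\subsection{Bounding term (II)}
If $r$ were equal to $1$ and $R$ were infinite, the inequality $\tr A\ge d+\ln\det A$ and \eqref{eq:MA} would give $\mathrm{(II)}\ge d+H(\bar\mu)-H(\rho)$. We show that this holds up to a small error:
\begin{equation}\label{eq:II}
\eps\,\mathrm{(II)}\ge\eps\big(d+H(\bar\mu)-H(\rho)-\E\,\Gamma\big)-C_d\Big[R\sqrt\eps\,D+(\sqrt\eps+\Theta)\sqrt{\eps D}+\frac{\eps\Theta}R\Big].
\end{equation}
Two lemmas are needed.

\begin{lemma}\label{lem:hel}
We have $\E\big(\sqrt{r(\bar X)}-1\big)^2\le\hel^2(\eta,\bar\mu)\le C_dD$.
\end{lemma}

\begin{proof}
The first inequality follows from the definitions. Let $\eta_s$ be the law of $\bar X_s$ weighted by $(1-\theta)_+$. By convexity, it suffices to bound $\hel^2(\eta_s,\bar\mu)$ for each $s\in[0,1]$. We go from $\eta_s$ to $\bar\mu$ in three steps.

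First, $\hel^2(\eta_s,\Law\bar X_s)\le\E\big(1-\sqrt{(1-\theta)_+}\big)^2\le\E\min(\theta,1)^2\le C_dD$.

Second, let $\pi$ be the law of $(\bar X,X)$, and let
\[
\pi_1(\bar x,x)=\bar\mu(\bar x)\,\sigma_\eps(x-\bar x),\qquad\pi_2(\bar x,x)=\mu(x)\,\sigma_\eps(x-\bar x).
\]
As $\nabla\psi$ is injective, $H(\pi\|\pi_1)=h\le D$. Pushing forward by $(\bar x,x)\mapsto\bar x+s(x-\bar x)$, we get $\hel^2(\Law\bar X_s,\bar\mu*\sigma_{s^2\eps})\le D$.

Third, $H(\pi\|\pi_2)=h+H(\bar\mu)-H(\mu)\le2D$ by \eqref{eq:dissip}. Hence
\[
\int\big\|\sqrt{\bar\mu}-\sqrt\mu(\cdot+z)\big\|_{L^2}^2\,\sigma_\eps(z)\diff z=\hel^2(\pi_1,\pi_2)\le6D .
\]
Define $\omega(t)=\int\|\sqrt{\bar\mu}-\sqrt{\bar\mu}(\cdot+z)\|_{L^2}^2\,\sigma_t(z)\diff z$. The triangle inequality, applied with two independent shifts, gives $\omega(2\eps)\le24D$. By Plancherel's theorem, $\omega(t)$ is the integral of $2(1-e^{-t|k|^2/2})$ against a fixed probability measure in $k$, so $\omega$ is nondecreasing. By convexity, $\hel^2(\bar\mu*\sigma_{s^2\eps},\bar\mu)\le\omega(s^2\eps)\le24D$.
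\end{proof}

\begin{lemma}\label{lem:T}
We have $\mathcal T:=\E\tr(AB)\le\sqrt{I(\nu)}\,\|Z\|_2\le\sqrt{2D/\eps}\,(R+\Theta)$.
\end{lemma}

\begin{proof}
Let $R'>0$ and let $\chi$ be a mollification of $\phi_{R'}$. Lemma~\ref{lem:ibp} applied to $\Phi(x,y)=\nabla\chi(\nabla\psi(y))$ gives $\E\tr(D^2\chi(\bar X)B)=-\E\langle\zeta,\nabla\chi(\bar X)\rangle$. We remove the mollification as above and use Lemma~\ref{lem:trunc} to get $\E[\one_{|Z|\le R'}\tr(AB)]\le\sqrt{I(\nu)}\,\|Z\|_2$. It remains to let $R'\to+\infty$.
\end{proof}

Consider the event $S=\{r(\bar X)<1/4\}\cup\{|Z|>R\}$. By Lemma~\ref{lem:hel} and Markov's inequality,
\begin{equation}\label{eq:S}
\sqrt{\Prob(S)}\le\min\big\{1,\;C_d\sqrt D+\Theta/R\big\}.
\end{equation}
Outside $S$, writing $r$ for $r(\bar X)$,
\[
r\tr A\ge d+\ln\det(rA)\ge d+\ln\det A-4d\,|\sqrt r-1| .
\]
On $S$, we use $-\ln\det B\le d+\Gamma$ and $\ln\det(AB)\le d\ln(\tr(AB)/d)\le\sqrt{d\tr(AB)}$, which give
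\[
0\ge d+\ln\det A-\big(2d+\Gamma+\sqrt{d\tr(AB)}\big).
\]
We take expectations and use \eqref{eq:MA}, Lemma~\ref{lem:hel} and the Cauchy--Schwarz inequality:
\[
\mathrm{(II)}\ge d+H(\bar\mu)-H(\rho)-\E\,\Gamma-C_d\sqrt D-C_d\sqrt{\Prob(S)}\,(1+\mathcal T).
\]
By \eqref{eq:S} and Lemma~\ref{lem:T},
\[
\eps\sqrt{\Prob(S)}\,(1+\mathcal T)\le\eps\Big(C_d\sqrt D+\frac\Theta R\Big)+\sqrt{2\eps D}\,\Big[\Big(C_d\sqrt D+\frac\Theta R\Big)R+\Theta\Big],
\]
and \eqref{eq:II} follows.

\subsection{Conclusion of the result}

\begin{proof}[End of the proof of Theorem~\ref{thm:evi}]
We insert \eqref{eq:I} and \eqref{eq:II} in \eqref{eq:start}. Since $H(\bar\mu)=H(\nu)-\E\ln\det B$, the main terms combine into
\[
\eps d-\frac\eps2\E\tr B-\frac\eps2\big(d+H(\bar\mu)-H(\rho)-\E\,\Gamma\big)=\frac\eps2\big(H(\rho)-H(\nu)\big).
\]
Added to $\tau(\F(\rho)-\F(\nu))$, this is $\tau(\G(\rho)-\G(\nu))$. The only terms depending on $\delta$ are $\delta\Theta^2/2+C_d\,\eps D/\delta$, and their infimum over $\delta>0$ is at most $C_d\Theta\sqrt{\eps D}$. This proves \eqref{eq:evi}.
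\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We combine the discrete and the continuous E.V.I., following the pattern of \cite[Chapter~4]{AGS}. Let $\rho_k=\rho^\alpha(k\tau)$, and
\begin{gather*}
w_k=W_2^2(\mu_k,\rho_k),\qquad v_k=W_2^2(\mu_k,\rho_{k+1}),\\
E_k=\G(\mu_k)-\G(\mu_{k+1})+\frac{K\eps}2,\qquad D_k=H(\mu_k)-H(\mu_{k+1})+K\tau .
\end{gather*}
The numbers $E_k$ and $D_k$ are nonnegative, and their sums over $0\le k<n$ are $\mathcal E$ and $\mathcal D$. Let $\mathcal R_k$ be the square bracket in \eqref{eq:evi}, with $D_k$ in place of $D$ and $\Theta_R$ in place of $\Theta_R(\rho)$. Let $c=\frac1\tau\int_0^\tau e^{\lambda s}\diff s$, so that $1-|\lambda|\tau\le e^{\lambda\tau}\le c\le1$.

We integrate \eqref{eq:contEVI} with $\rho=\mu_k$ over $[k\tau,(k+1)\tau]$, using that $\G$ is nonincreasing along the flow. We also apply \eqref{eq:evi} with $\rho=\rho_{k+1}$. This gives
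\begin{align*}
e^{\lambda\tau}v_k-w_k&\le2c\tau\big(\G(\mu_k)-\G(\rho_{k+1})\big),\\
c(1+\lambda\tau)w_{k+1}-c\,v_k&\le2c\tau\big(\G(\rho_{k+1})-\G(\mu_{k+1})\big)+C_d\mathcal R_k .
\end{align*}
Adding up, we find $(1-|\lambda|\tau)^2w_{k+1}\le w_k+|\lambda|\tau v_k+2\tau E_k+C_d\mathcal R_k$. By \eqref{eq:energy}, $v_k\le2w_{k+1}+4\tau E_k$. As $|\lambda|\tau\le1/8$, it follows that
\[
e^{-8|\lambda|\tau}w_{k+1}\le(1-4|\lambda|\tau)\,w_{k+1}\le w_k+3\tau E_k+C_d\mathcal R_k .
\]
Since $w_0=0$, we get $w_n\le e^{8|\lambda|t}\sum_{k<n}(3\tau E_k+C_d\mathcal R_k)$. We conclude with $n\eps=\alpha t$ and $\sum_{k<n}\sqrt{\eps D_k}\le\sqrt{\alpha t\mathcal D}$.
\end{proof}

\section{Proof of Corollary \ref{cor:rate}}\label{sec:cor}
In this section, constants depend only on the quantities listed in the statement. We first bound $m_k:=\int|x|^2\diff\mu_k$ for $k\tau\le T$, by a standard argument. There is $c\ge1$ such that $\G(\rho)\ge-c(1+\int|x|^2\diff\rho)$ for all $\rho$ and $\alpha\le\alpha_0$. By \eqref{eq:energy}, $\G(\mu_j)\le\G(\mu_0)+K\alpha_0T/2$ for $j\tau\le T$. For $j<k$, the Cauchy--Schwarz inequality and \eqref{eq:energy} then give
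\[
m_k\le2m_j+2W_2^2(\mu_j,\mu_k)\le2m_j+4(k-j)\tau\,(C+c\,m_k).
\]
Hence $m_k\le4m_j+C$ as soon as $(k-j)\tau\le t_0:=1/(8c)$. Take $\tau_0\le\min\{t_0,1/2\}$ with $|\lambda|\tau_0\le1/8$. For $\tau\le\tau_0$, applying this bound at most $2T/t_0+1$ times yields $m_k\le C$ whenever $k\tau\le T$.

So $\G(\mu_n)$ and $H(\mu_n)$ are bounded from below, and $\mathcal E,\mathcal D\le C$. For $R\ge1$, Theorem~\ref{thm:main} now gives \eqref{eq:rate}.

The set $\rho^\alpha([0,T])$ is compact for $W_2$, so its second moments are uniformly integrable. Thus $\sup_{t\le T}\Theta_R(\rho^\alpha(t))\to0$ as $R\to+\infty$, which proves the convergence. Under the moment bound, $\Theta_R^2\le LR^{2-p}$, and we take $R=\tau^{-1/p}$. Under the Gaussian bound, $\Theta_R^2\le C'e^{-\beta R^2/2}$, and we take $R^2=\max\{1,2|\ln\tau|/\beta\}$. In the last case we take $R=\max\{1,L\}$. \qed

\section{Optimality of the inequalities}\label{sec:opt}
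In this section $d=1$. The examples rest on one observation. Moving apart two pieces of mass with disjoint supports does not change the entropy, so the flow of $\G$ opposes no resistance to it. The Schr\"odinger plan, however, exchanges mass across a gap of width $\sqrt\eps$, and this creates an attraction that can stop the scheme. The effect resembles the pinning of gradient flows by wiggly energies \cite{ACJ}.

\subsection{Preliminaries}
We reduce the scheme and the flow to a single degree of freedom by an exact penalization. Let $\mu_0$ be supported in finitely many disjoint compact intervals, with $I(\mu_0)\le\bar I<+\infty$. Let $v$ be a function that is constant on each of these intervals, with $M:=\int v^2\diff\mu_0>0$. Let $\bar s>0$ be such that, for all $s\in[0,\bar s]$, the map $y\mapsto y+sv(y)$ keeps the intervals disjoint and in the same order, and call $\nu_s$ the image of $\mu_0$ by this map. Finally, set $a=\alpha\sqrt{\bar I}$, choose $\ff\in\R$ with $|\ff|\le a\sqrt M$, and define
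\begin{equation}\label{eq:rigid}
\F(\rho)=\min_{0\le s\le\bar s}\big\{16a\,W_2(\rho,\nu_s)-\ff s\big\}.
\end{equation}

\begin{proposition}\label{prop:rigid}
The functional \eqref{eq:rigid} has the following properties.
\begin{enumerate}
\item[(i)] It satisfies Hypothesis~\ref{hyp} with $\lambda=0$ and $K=16\alpha\bar I$, and $\F(\nu_s)=-\ff s$.
\item[(ii)] If $\ff>0$, then $\rho^\alpha(t)=\nu_{\ff t/M}$ for $0\le t\le M\bar s/\ff$.
\item[(iii)] The minimizers in \eqref{EntJKO} starting from $\mu_0$ are exactly the measures $\nu_s$ for which $s$ minimizes $\Sch^\eps(\mu_0,\nu_s)-\tau\ff s$ on $[0,\bar s]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in $L^2(0,1)$, and still denote by $v$ the function $v\circ q_{\mu_0}$. The quantile function of $\nu_s$ is $q_s=q_{\mu_0}+sv$, and $\|v\|^2=M$.

(i) The functional $\F$ is the partial minimum of a jointly convex function of $(q_\rho,s)$, so it is convex in $q_\rho$. It inherits the lower semicontinuity of $W_2$. Point (3) follows from the second inequality in \eqref{eq:heat}, because $I(\nu_s)=I(\mu_0)$.

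Let $\xi\in L^2(0,1)$ satisfy $\|\xi\|\le16a$ and $\langle\xi,v\rangle=-\ff$. For all $s,s'\in[0,\bar s]$,
\[
16a\|q_\rho-q_{s'}\|-\ff s'\ge\langle\xi,q_\rho-q_{s'}\rangle-\ff s'=\langle\xi,q_\rho-q_s\rangle-\ff s .
\]
Therefore
\begin{equation}\label{eq:subgrad}
\F(\rho)\ge-\ff s+\langle\xi,q_\rho-q_s\rangle .
\end{equation}
With $\xi=-\ff v/M$, whose norm is at most $a$, this gives $\F(\nu_s)=-\ff s$ and $\F(\rho)\ge-aW_2(\mu_0,\rho)$.

(ii) Let $\zeta_0=(\ln\mu_0)'\circ q_{\mu_0}$. We have $\|\zeta_0\|^2\le\bar I$. Also $\langle\zeta_0,v\rangle=0$, because the density $\mu_0$ is absolutely continuous and vanishes at the ends of each interval. By \eqref{eq:hwi}, $H(\rho)\ge H(\nu_s)+\langle\zeta_0,q_\rho-q_s\rangle$. We combine this with \eqref{eq:subgrad} for $\xi=-\ff v/M-\frac\alpha2\zeta_0$, and get
\[
\G(\rho)-\G(\nu_s)\ge\frac\ff M\langle v,q_s-q_\rho\rangle .
\]
For $s=\ff t/M$, the right-hand side is the time derivative of $\frac12W_2^2(\nu_s,\rho)$. So \eqref{eq:contEVI} holds, and it characterizes the flow.

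(iii) It suffices to show that every minimizer $\nu$ is one of the $\nu_s$. We use the notations of Section~\ref{sec:main} with $\mu=\mu_0$, and write $w=W_2(\mu_0,\nu)$. We have
\[
\F(\mu_0)-\F(\nu)\le aw,\qquad\alpha\big(H(\mu_0)-H(\nu)\big)\le aw,\qquad K\alpha=16a^2,
\]
the second inequality being \eqref{eq:hwi}. So \eqref{eq:energy} gives $w^2\le3a\tau w+16a^2\tau^2$, whence $w\le6a\tau$. Then \eqref{eq:dissip} gives $\eps^2I(\nu)\le2\eps D\le44a^2\tau^2$, while \eqref{eq:h} and \eqref{eq:competitor} give $\|\bar X-Y\|_2^2\le40a^2\tau^2$. Hence
\[
\|\bar X-Y-\eps\zeta\|_2\le13a\tau .
\]
Let $s$ realize the minimum defining $\F(\nu)$, and apply Proposition~\ref{prop:EL} with $\rho=\nu_s$. In dimension one, $Z$ is a nondecreasing function of $Y$, so $\|Z-Y\|_2=W_2(\nu,\nu_s)$. We obtain
\[
-13a\tau\,W_2(\nu,\nu_s)\le\tau\big(\F(\nu_s)-\F(\nu)\big)=-16a\tau\,W_2(\nu,\nu_s).
\]
Thus $\nu=\nu_s$.
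\end{proof}

\subsection{Optimality of the rate}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In this proof, $C$ and the constants hidden in $\asymp$ are universal. Note that $\eps\le1$.

\smallskip\noindent\emph{The initial measure.}
Fix a smooth function $\varphi:\R\to[0,1]$, not identically zero, supported in $[0,1]$. Let $b=(\tau/\alpha)^{1/4}$, so that $\eps^{1/4}\le b\le1$ and $b^2\sqrt\eps=\tau$. Define
\[
u(x)=c_0\Big[\varphi(x+3)^2+b\,\varphi\Big(\frac x{\sqrt\eps}\Big)^2+b\,\varphi\Big(\frac x{\sqrt\eps}-2\Big)^2\Big],\qquad\gamma_0(x,y)=u(x)\,u(y)\,\sigma_\eps(x-y),
\]
where $c_0\asymp1$ makes $\gamma_0$ a probability density. Both marginals of $\gamma_0$ are equal to $\mu_0:=u\,(u*\sigma_\eps)$. This density is bounded by $C$ and supported in the three intervals
\[
J_0=[-3,-2],\qquad J_1=[0,\sqrt\eps],\qquad J_2=[2\sqrt\eps,3\sqrt\eps].
\]
In particular $|H(\mu_0)|\le C$. On $[0,+\infty)$ we have $u*\sigma_\eps\le C(b+e^{-2/\eps})\le Cb$. Therefore
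\[
\mu_0(J_0)\asymp1,\qquad\mu_0(J_1\cup J_2)\le C\tau,\qquad\mathsf m:=\gamma_0(J_1\times J_2)\asymp b^2\sqrt\eps=\tau .
\]
By the Cauchy--Schwarz inequality, $(u'*\sigma_\eps)^2\le(u*\sigma_\eps)\big((u'^2/u)*\sigma_\eps\big)$. Consequently
\[
I(\mu_0)\le4\int\frac{u'^2}u\,(u*\sigma_\eps)\le C\Big(1+\frac{b^2}{\sqrt\eps}\Big)\le\frac C\alpha .
\]

\smallskip\noindent\emph{The functional and its flow.}
Let $k>0$ be given by $k^2=\sqrt\eps/\ell$, so that $\tau\le k^2\le1$. Let $v$ be equal to $-k$ on $(-\infty,0)$, to $0$ on $[0,2\sqrt\eps)$, and to $1$ on $[2\sqrt\eps,+\infty)$. This function is nondecreasing, so any $\bar s>0$ is admissible. We have $M\asymp\sqrt\eps/\ell$ and $M\ge\mu_0(J_2)\ge\mathsf m$. Set
\[
\ff=\frac{\mathsf m\sqrt\eps}{2\tau}\asymp\sqrt\eps,\qquad\bar s=\frac\ff M\asymp\ell .
\]
Then $\ff^2/M\asymp\ell\sqrt\eps\le\alpha$. So the choice $\bar I=C/\alpha$, with $C$ large enough, ensures both $I(\mu_0)\le\bar I$ and $\ff\le a\sqrt M$. Let $\F$ be given by \eqref{eq:rigid}. By Proposition~\ref{prop:rigid}, $K\le C$, $\F(\mu_0)=0$, $\inf\F\ge-\ff\bar s\ge-C$, and $\rho^\alpha(t)=\nu_{t\bar s}$ for $t\in[0,1]$. Over this time, $J_0$ moves to the left by $k\bar s\le C$, and $J_2$ moves to the right by $\bar s\le C\ell$. This gives the claims on the support and the mass of $\rho^\alpha(t)$, and
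\[
W_2^2(\mu_0,\rho^\alpha(1))=M\bar s^2\asymp\ell\sqrt{\alpha\tau}.
\]

\smallskip\noindent\emph{The scheme does not move.}
It remains to show that $\mu_0$ is the only minimizer in \eqref{EntJKO} starting from $\mu_0$. Every coupling of $\mu_0$ and $\nu_s$ is the law of $(X,Y+sv(Y))$, where $(X,Y)\sim\gamma$ for some $\gamma\in\Pi(\mu_0,\mu_0)$, and it has the same entropy as $\gamma$. Its cost is therefore
\[
2\eps\int\ln u\diff\mu_0+\eps H(\gamma\|\gamma_0)+s\,\E\big[(Y-X)v(Y)\big]+\frac{Ms^2}2 .
\]
Taking $s=0$ shows that the first term is $\Sch^\eps(\mu_0,\mu_0)$. As $X$ and $Y$ have the same law, $\E\int_X^Yv(z)\diff z=0$. Since $v$ is nondecreasing,
\[
\E\big[(Y-X)v(Y)\big]=\E\int_X^Y\big(v(Y)-v(z)\big)\diff z\ge\sqrt\eps\,\gamma(J_1\times J_2).
\]
Let $\varsigma=s/\sqrt\eps$. By the Gibbs variational principle,
\[
H(\gamma\|\gamma_0)+\varsigma\,\gamma(J_1\times J_2)\ge-\ln\big(1-\mathsf m+\mathsf m\,e^{-\varsigma}\big)\ge\mathsf m\,(1-e^{-\varsigma}).
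\]
Using $M\ge\mathsf m$, we conclude that
\[
\Sch^\eps(\mu_0,\nu_s)-\Sch^\eps(\mu_0,\mu_0)\ge\eps\mathsf m\Big(1-e^{-\varsigma}+\frac{\varsigma^2}2\Big)\ge\eps\mathsf m\varsigma=2\tau\ff s .
\]
By Proposition~\ref{prop:rigid}(iii), $\mu_0$ is the only minimizer. Hence $\mu_n=\mu_0$.
\end{proof}

\subsection{Two counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(a)]
Let $\epsilon$ be a uniform random sign, and let $\Lambda$ be an independent variable in $[-1,1]$ with finite Fisher information. For $0<\omega<1/10$ and $0\le s\le\bar s:=19/10$, let $\nu_s$ be the law of $\sqrt\eps\,((2-s)\epsilon+\omega\Lambda)$, and let $\mu_0=\nu_0$. This is the setting of Proposition~\ref{prop:rigid}, with $v=-\sqrt\eps\operatorname{sgn}$.

The entropy $H(\nu_s)$ does not depend on $s$. By \eqref{eq:mutual}, $\Sch^\eps(\mu_0,\nu_s)/\eps$ is thus equal, up to a term independent of $s$, to
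\[
e_\omega(s)=\min\Big\{\frac12\E\big|2\epsilon-(2-s)\epsilon'+\omega(\Lambda-\Lambda')\big|^2+\mathrm{MI}\Big\}.
\]
Here the minimum is over the couplings of two copies $(\epsilon,\Lambda)$ and $(\epsilon',\Lambda')$, and $\mathrm{MI}$ is their mutual information. The function $e_\omega$ is continuous, and $e_\omega=e_0+O(\omega)$ uniformly on $[0,\bar s]$. For $\omega=0$, it is optimal to take $\Lambda$ and $\Lambda'$ independent of each other and of the signs. Minimizing over the correlation of the signs, we find
\[
e_0(s)=2+\frac{(2-s)^2}2-\ln\cosh\big(2(2-s)\big).
\]
Since $e_0''(\bar s)=1-4/\cosh^2(1/5)<0$, the function $e_\omega$ is not convex for small $\omega$. Its convex envelope is then affine on some interval, and touches it at both ends of that interval. So there is $\ff\in\R$ such that $\Sch^\eps(\mu_0,\nu_s)-\tau\ff s$ has two minimizers. We choose $\bar I$ so large that $|\ff|\le a\sqrt M$, and apply Proposition~\ref{prop:rigid}(iii).
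\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(b)]
Let $g(\rho)$ be the length of the interval of medians of $\rho$, that is, the jump of $q_\rho$ at $1/2$. Set $\F=-g/4$. This is a linear function of $q_\rho$. Moreover
\[
g(\rho)=\inf_{0<\delta<1/4}\frac1\delta\Big(\int_{1/2}^{1/2+\delta}q_\rho-\int_{1/2-\delta}^{1/2}q_\rho\Big)
\]
is an infimum of narrowly continuous functions. So $\F$ satisfies points (1) and (2) with $\lambda=0$.

\smallskip\noindent\emph{The scheme.}
Let $\mu=\sigma_{1+k\tau}$ and $\eta=\sigma_{1+(k+1)\tau}$, with $(k+1)\tau\le1$. The cost of $\gamma\in\Pi(\mu,\rho)$ is $\tau H(\mu)$ plus $\tau$ times the relative entropy of $\gamma$ with respect to $\mu(x)\sigma_\tau(y-x)$. Hence
\[
\frac{\Sch^\tau(\mu,\rho)}\tau+\F(\rho)\ge H(\mu)+H(\rho\|\eta)-\frac{g(\rho)}4,
\]
with equality for $\rho=\eta$. If $\rho$ is absolutely continuous and $[y_-,y_+]$ is its interval of medians, then
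\[
H(\rho\|\eta)\ge-\frac12\ln\big(2\eta((-\infty,y_-))\big)-\frac12\ln\big(2\eta((y_+,+\infty))\big)\ge\eta(0)\,(y_+-y_-).
\]
Indeed, $y\mapsto-\ln(2\eta((y,+\infty)))$ is convex, vanishes at $0$, and has slope $2\eta(0)$ there, and the first term is symmetric. Since $\eta(0)\ge(4\pi)^{-1/2}>1/4$, the only minimizer is $\eta$.

\smallskip\noindent\emph{The flow.}
Let $q$ be the quantile function of $\sigma_{1+t}$, so that $1/q'\le(2\pi)^{-1/2}$. For $0<\delta<1/4$, let $\xi(z)=\operatorname{sgn}(z-\frac12)\,(1-|z-\frac12|/\delta)_+$. For small $s>0$, the function $q+s\xi$ is the quantile function of a measure $\rho_s$, and
\[
g(\rho_s)=2s,\qquad H(\rho_s)=-\int_0^1\ln\Big(q'(z)-\frac s\delta\one_{|z-1/2|<\delta}\Big)\diff z,\qquad W_2(\rho_s,\sigma_{1+t})=s\sqrt{2\delta/3}.
\]
The right derivative of $\G(\rho_s)$ at $s=0$ is therefore at most $-\frac12+(2\pi)^{-1/2}<0$, uniformly in $\delta$. Letting $\delta\to0$, we see that the metric slope of $\G$ at $\sigma_{1+t}$ is infinite. This slope is finite at $\rho^1(t)$ for $t>0$, so $\rho^1(t)\ne\sigma_{1+t}$.
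\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:ibp}}\label{app:ibp}
The only difficulty is that $\Phi$ may be singular near $\partial\Omega$. Assume that $\Omega\ne\R^d$, and let $\varrho(y)$ be the distance from $y$ to $\R^d\setminus\Omega$. The function $\sqrt\nu\in H^1(\R^d)$ vanishes a.e.\ outside the convex open set $\Omega$, so it belongs to $H^1_0(\Omega)$. Hardy's inequality for convex domains \cite{MMP} then gives
\[
\int\varrho^{-2}\diff\nu\le4\int|\nabla\sqrt\nu|^2=I(\nu)<+\infty .
\]
The functions $\chi_j=\min\{1,(j\varrho-1)_+,(2-|y|/j)_+\}$ are Lipschitz and compactly supported in $\Omega$, and they increase to $1$ on $\Omega$. They satisfy $|\nabla\chi_j|\le2\varrho^{-1}\one_{\varrho\le2/j}+1/j$, so $\nabla\chi_j\to0$ in $L^2(\nu)$. If $\Omega=\R^d$, the same holds after deleting the term containing $\varrho$.

We integrate by parts in $y$ for fixed $x$, using Proposition~\ref{prop:dissip}, and then integrate in $x$:
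\[
\E\big[\chi_j(Y)\Div_y\Phi\big]=-\E\big[\chi_j(Y)\langle\Phi,\zeta+U/\eps\rangle\big]-\E\langle\Phi,\nabla\chi_j(Y)\rangle .
\]
As $j\to+\infty$, the left-hand side converges by monotone convergence, and the first term on the right by dominated convergence. The last term tends to $0$ by the Cauchy--Schwarz inequality. \qed

\section{A truncation argument for convex potentials}\label{app:trunc}
We prove Lemma~\ref{lem:trunc}. The function $\phi^*+\kappa$ is convex, lower semicontinuous, at least $\phi^*$, and grows at least quadratically. So $\phi_R$ is finite, $\phi_R\le\phi$, and $\phi_R^*=\phi^*+\kappa$.

Since $\kappa$ is continuous, $\partial\phi_R^*=\partial\phi^*+\partial\kappa$. Every element of $\partial\kappa(z)$ can be written $\delta(z-w)$ with $|w|\le R$. Hence, if $z=\nabla\phi_R(x)$ and $z'=\nabla\phi_R(x')$, the monotonicity of $\partial\phi^*$ gives
\[
\langle x-x',z-z'\rangle\ge\delta|z-z'|^2-2\delta R|z-z'|,
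\]
which implies \eqref{eq:coarse}.

Let $x$ be a point where both $\phi$ and $\phi_R$ are differentiable. This is the case for $\bar\mu$-a.e.\ $x$. The vector $z=\nabla\phi(x)$ maximizes $\langle x,\cdot\rangle-\phi^*$, and $z_R=\nabla\phi_R(x)$ is the unique maximizer of $\langle x,\cdot\rangle-\phi^*-\kappa$. If $|z|\le R$, then $z$ also maximizes the second function, so $z_R=z$. If $|z|>R$, comparing the two maxima gives $\kappa(z_R)\le\kappa(z)$, and so $|z_R|\le|z|$. Finally, the Alexandrov Hessian of a convex function is a.e.\ the approximate differential of its gradient. The two Hessians therefore coincide a.e.\ on the set where the gradients do. \qed

\end{document}
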